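\documentclass{article}

\usepackage{amssymb}

\newtheorem{lem}{Lemma}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{fait}[lem]{Fact}

\newcommand{\proof}{\noindent{\bf Proof.}~}
\newcommand{\qed}{\ \hfill$\square$\bigskip}
\renewcommand{\>}{\rangle}
\newcommand{\<}{\langle}
\renewcommand{\o}{^\circ}
\newcommand{\Zp}{\mathbb{Z}(p^{\infty})}
\newcommand{\ov}{\overline}

\title{Pairs, tori, and the solvable radical}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group of finite Morley rank in which every pair of elements generates a
solvable subgroup is solvable. We prove this without assuming the Algebraicity
Conjecture, by showing that every nontrivial element of a saturated minimal
simple group belongs to a pair generating it definably. We also give two
elementwise descriptions of the solvable radical.
\end{abstract}

The Algebraicity Conjecture of Cherlin and Zilber predicts that infinite simple
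groups of finite Morley rank are algebraic. It is open even for {\em minimal
simple} groups, the infinite simple groups whose proper definable connected
subgroups are solvable; see \cite{Tent} for a recent survey. Many basic theorems
on finite and linear groups are therefore available in finite Morley rank only
as consequences of the conjecture. We deal here with those which recognize
solvability from subgroups with few generators.

Thompson \cite{Thompson} proved that a finite group is solvable if all its
$2$-generated subgroups are, and Flavell \cite{Flavell} gave an elementary
proof. Guralnick, Kunyavski\u{\i}, Plotkin, and Shalev \cite{GKPS} showed more
precisely that an element $x$ of a finite or linear group lies in the solvable
radical exactly when $\<x,y\>$ is solvable for every $y$. Their proof depends on
the classification of the finite simple groups, through the theorem of Guralnick
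and Kantor \cite{GK} that every nontrivial element of such a group belongs to a
generating pair. On the model-theoretic side, the closest earlier result we know
is Wagner's theorem on Engel elements \cite{Wagner}, which gives the
corresponding criterion for nilpotence. For solvability we prove the following.

\begin{theo}\label{Thompson}
Let $G$ be a group of finite Morley rank in which any two elements generate a
solvable subgroup. Then $G$ is solvable.
\end{theo}

This rests on a generation theorem. We write $d(X)$ for the smallest definable
subgroup containing a set $X$. Some saturation is needed, as one sees with
${\rm PSL}_2$ over the algebraic closure of a finite field.

\begin{theo}\label{Generation}
Let $S$ be a saturated minimal simple group of finite Morley rank. For every
$x\neq 1$ in $S$ there is $y$ in $S$ such that $d(x,y)=S$.
\end{theo}

The main case is the one in which there is divisible torsion, and there the
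argument needs no minimality. If $x$ generates a solvable subgroup with every
element, we show that multiplication by a generic conjugate of $x$ preserves
the ``toral part'' of suitable elements. On the other hand, a long product of
such conjugates is generic in a coset of $[x,G]$, and cannot retain this
information. This gives the description of \cite{GKPS} for the solvable radical
$\sigma(G)$, with no assumption on the proper subgroups of $G$.

\begin{theo}\label{Radical}
Let $G$ be a connected group of finite Morley rank. Suppose that each minimal
nontrivial definable normal subgroup of $G/\sigma(G)$ contains an involution or
a Pr\"ufer group $\Zp$. Then
$$\sigma(G)=\{x\in G~|~\<x,y\>\mbox{ is solvable for every }y\in G\}.$$
\end{theo}

In particular Theorem \ref{Radical} applies to all infinite simple groups with
involutions. We have not been able to remove its hypothesis on torsion, nor to
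extend Theorem \ref{Generation} to arbitrary simple groups. There is however a
description of the radical, with a constant independent of the rank, which
holds without any restriction.

\begin{theo}\label{Twenty}
An element of a group $G$ of finite Morley rank lies in $\sigma(G)$ if and only
if any twenty of its conjugates generate a solvable subgroup.
\end{theo}

For finite groups, Flavell, Guest, and Guralnick \cite{FGG} obtain this with
four conjugates using the classification, and with seven without it. Our proof
adapts their use of the Fitting height, and we make no claim of optimality for
the constant.

\section{Background and preparations}

Groups may carry additional structure, and definable means interpretable with
parameters. We say {\em saturated} for $\kappa$-saturated and strongly
$\kappa$-homogeneous, where $\kappa$ exceeds $2^{\aleph_0}$ and the size of the
language. Every group of finite Morley rank has a saturated elementary
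extension. We denote by $H\o$ the connected component of $H$, by $H'$ its
derived subgroup, and by $F(H)$ its Fitting subgroup. The following classical
results will be used freely.

\begin{fait}\label{Basic}{\bf \cite{BN}}
In a group of finite Morley rank, the following hold.
\begin{itemize}
\item[$(1)$] Definable subgroups satisfy the descending chain condition. The
definable hull of an abelian, nilpotent, or solvable subgroup has the same
property. The subgroups $F(H)$ and $\sigma(H)$ of a definable group $H$ are
definable, and respectively nilpotent and solvable.
\item[$(2)$] Any family of definable connected subgroups generates a definable
connected subgroup, which finitely many of them already generate. If $H$ is
definable and connected, so is $[X,H]$ for any set $X$. A nonabelian definably
simple group is simple.
\item[$(3)$] Elements of finite order lift to elements of finite order through
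definable surjective homomorphisms.
\item[$(4)$] A definable abelian group is the product of a definable divisible
subgroup and a subgroup of bounded exponent. A definable connected nilpotent
group is a central product $DB$ of definable connected characteristic
subgroups, with $D$ divisible and $B$ of bounded exponent. Here $D'$ is
torsion-free, and $D$ has finitely many elements of each finite order.
\item[$(5)$] If $H$ is definable, connected, and solvable, then $H/F(H)\o$ is
abelian and divisible.
\end{itemize}
\end{fait}

Our first lemma allows the hypotheses of the theorems to pass to elementary
extensions.

\begin{lem}\label{Bounded}
The derived lengths of the solvable subgroups of a group $G$ of finite Morley
rank are bounded.
\end{lem}
\proof
Suppose that $H_i\leq G$ is solvable of derived length at least $i$, for each
$i$. Let $\Sigma$ be a nonprincipal ultraproduct of the $H_i$, inside the
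corresponding ultrapower of $G$. Put $L=d(\Sigma)$ and $R=\sigma(L)$. These are
ultraproducts of definable subgroups $R_i\trianglelefteq L_i$ of $G$, with
$H_i\leq L_i$ and with $R_i$ solvable of bounded derived length, for almost all
$i$. For almost all $i$, the solvable group $H_iR_i/R_i$ is thus nontrivial, and
has a nontrivial abelian normal subgroup. The ultraproduct of these is a
nontrivial abelian subgroup of $L/R$ normalized by $\Sigma$. Its definable hull
is abelian and normalized by $d(\Sigma)=L$, contrary to $\sigma(L/R)=1$.
\qed

A {\em decent torus} is a definable divisible abelian group which is the
definable hull of its torsion. That torsion is countable.

\begin{fait}\label{Tori}\
\begin{itemize}
\item[$(1)$] {\bf \cite{Cherlin}} The maximal decent tori of a group of finite
Morley rank are conjugate.
\item[$(2)$] {\bf \cite[Theorem 1]{BC}} If $a$ is a generic element of a
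saturated connected group $G$ of finite Morley rank, then $d(a)$ contains a
maximal decent torus of $G$.
\end{itemize}
\end{fait}

The second item is stated in \cite{BC} one prime at a time: $d(a)$ contains a
maximal divisible abelian $p$-subgroup for every $p$. The definable hull of the
product of these subgroups is then a maximal decent torus.

Call a group {\em atoral} if it contains no copy of $\Zp$ for any prime $p$, and
call an element $a$ {\em atoral} if $d(a)$ is. Subgroups and extensions of
atoral groups are atoral. A decent torus has no nontrivial definable
homomorphism to an atoral group. Note also that if $x\neq 1$, then $d(x)$
contains a nontrivial atoral element: either $x$ itself or an element of finite
order. For a definable abelian group $A$, let $\tau(A)$ be its largest decent
torus.

\begin{lem}\label{Abelian}
Let $A$ be an abelian group of finite Morley rank.
\begin{itemize}
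\item[$(1)$] $A$ is atoral if and only if $\{a^e~|~a\in A\}$ is torsion-free for
some $e\geq 1$. In that case its definable quotients are atoral.
\item[$(2)$] A product of two definable atoral subgroups of $A$ is atoral.
\item[$(3)$] $A/\tau(A)$ is atoral, and a definable surjective homomorphism
$A\rightarrow A_1$ maps $\tau(A)$ onto $\tau(A_1)$.
\end{itemize}
\end{lem}
\proof
Write $A=DB$ with $D$ definable and divisible and $B$ of exponent $e$. Then $D$
is the group of $e$-th powers, and $\tau(A)$ is the definable hull of its
torsion. This gives the criterion in $(1)$. By lifting of torsion, $D/\tau(A)$
is torsion-free, and so is any definable quotient of a torsion-free group. This
proves the rest of $(1)$ and the first part of $(3)$. The product in $(2)$ is a
quotient of a direct product. Finally, the image of $\tau(A)$ is a decent torus
of $A_1$ with atoral quotient, so it is $\tau(A_1)$.
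\qed

\begin{lem}\label{Monogenic}
Let $T$ be a decent torus. There is a family of at most $2^{\aleph_0}$ proper
definable subgroups of $T$ such that $d(t)=T$ for every $t\in T$ outside their
union. In a saturated group such an element exists, and then $d(t^n)=T$ for all
$n\geq 1$.
\end{lem}
\proof
Let $M$ and $M_1$ be distinct maximal proper definable connected subgroups of
$T$, so that $T=MM_1$. If $\tau(M)=\tau(M_1)$, then $T/\tau(M)$ is atoral by
Lemma \ref{Abelian}, hence trivial, which is absurd. Thus $M$ is determined by
$\tau(M)$, and so by a subset of the countable torsion of $T$. The subgroups
$\{t\in T~|~t^n\in M\}$, for all such $M$ and all $n\geq 1$, form the required
family. They have smaller rank than $T$, so in a saturated group they do not
cover $T$. The last claim holds because $d(t^n)$ has finite index in $d(t)$.
\qed

In a solvable-by-finite group, one can discard enough of the atoral part to
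make the connected component abelian.

\begin{lem}\label{Quotient}
Let $H$ be a definable subgroup of a saturated group of finite Morley rank,
with $H\o$ solvable. Then $H$ has a definable connected atoral normal subgroup
$V$ such that $\ov H=H/V$ has the following properties.
\begin{itemize}
\item[$(1)$] $\ov H{}\o$ is abelian, and atoral elements of $H$ have finite
order in $\ov H$.
\item[$(2)$] Every maximal decent torus of $H$ maps onto $\tau(\ov H{}\o)$.
\item[$(3)$] If $\tau(\ov H{}\o)$ is central in $\ov H$, then so is $\ov H{}\o$.
\end{itemize}
\end{lem}
\proof
Choose $V$ of maximal rank among the definable connected atoral normal subgroups
of $H$. Then $\ov H$ has no nontrivial subgroup of that kind. Put $A=\ov H{}\o$
and $F=F(A)\o$.

$(1)$. By Fact \ref{Basic} $(4)$, $F$ is divisible and abelian, with finitely
many elements of each finite order. As $A$ is connected, it centralizes the
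torsion of $F$, and hence $\tau(F)$. For $h\in A$ the group $[h,F]$ is therefore
a quotient of $F/\tau(F)$, and is connected and atoral. The normal subgroup
$[A,F]$ is a product of finitely many such groups, so it is atoral, hence
trivial. Since $A'\leq F$, the group $A$ is nilpotent, and $A=F$ is abelian.

The definable connected atoral subgroups of $A$ generate an atoral normal
subgroup of $\ov H$, by Lemma \ref{Abelian} $(2)$. So all of them are trivial.
This applies to the image of $d(a)\o$ when $a\in H$ is atoral.

$(2)$. By Lemma \ref{Monogenic}, there is $a\in H$ with $d(\ov a)=\tau(A)$. The
torus $\tau(d(a))$ maps onto $\tau(A)$ by Lemma \ref{Abelian} $(3)$. Every
maximal decent torus of $H$ contains a conjugate of $\tau(d(a))$, and $\tau(A)$
is normal in $\ov H$.

$(3)$. For $h\in\ov H$, the group $[h,A]$ is now a quotient of $A/\tau(A)$. It
is a connected atoral subgroup of $A$, and so is trivial.
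\qed

\section{Tori and translations}

This section proves the following theorem, and deduces Theorem \ref{Radical}
from it.

\begin{theo}\label{Main}
Let $G$ be a saturated connected group of finite Morley rank, and $x$ an atoral
element such that $d(x,y)\o$ is solvable for every $y\in G$. Then $[x,G]$ is
atoral.
\end{theo}

Fix such $G$ and $x$, and a maximal decent torus $T$ of $G$. For $t\in T$ with
$d(t)=T$, let $Y(t)$ be the set of those $y\in G$ such that, for some $n\geq 1$,
$$y^n\mbox{ is conjugate to }t^nv\mbox{ for some atoral }v\in C(T).$$
One should think of $t$ as a toral part of $y$. Any multiple of $n$ will also
serve as an exponent. The set $Y(t)$ contains $t$. It need not be definable, but
it is invariant under the automorphisms of the structure $G$ fixing $t$.

We first check that toral parts are essentially unique.

\begin{lem}\label{Unique}
Let $t$ and $t'$ be elements of $T$ with $d(t)=d(t')=T$.
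\begin{itemize}
\item[$(1)$] If $y^n=t^nv$ with $v\in C(T)$ atoral, then $\tau(d(y))=T$.
\item[$(2)$] If $Y(t)$ meets $Y(t')$, then $t'^{-1}t^w$ is atoral for some
$w\in N(T)$.
\end{itemize}
\end{lem}
\proof
$(1)$. The group $E=T\,d(v)$ is abelian. Its subgroup $d(y^n)d(v)$ contains
$t^n$, hence $T$, and so equals $E$. Thus $E/d(y^n)$ is a quotient of $d(v)$ and
is atoral. This forces $T\leq d(y^n)$, and we conclude by maximality of $T$.

$(2)$. For a common exponent $n$ we have $(t^nv)^w=t'^nv'$, with $w\in G$ and
with $v,v'\in C(T)$ atoral. By $(1)$, $w$ normalizes $T$. The elements $v^w$ and
$v'$ lie in the abelian group $T\,d(v')$. Hence
$(t'^{-1}t^w)^n=v'(v^w)^{-1}$ is atoral by Lemma \ref{Abelian} $(2)$, and so is
$t'^{-1}t^w$.
\qed

Next we give a condition under which a translation preserves toral parts.

\begin{lem}\label{Translate}
Let $y\in Y(t)$, and let $a$ be an atoral element such that $d(a,y)\o$ is
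solvable and $[a,s]$ is atoral for every $s\in\tau(d(y))$. Then $ay\in Y(t)$.
\end{lem}
\proof
After conjugating the pair $(a,y)$ we may assume $y^n=t^nv$, with $v\in C(T)$
atoral. Then $T=\tau(d(y))$. Apply Lemma \ref{Quotient} to $H=d(a,y)$, which
contains $T$ and $v$. The image $\ov T=\tau(\ov H{}\o)$ is normal in
$\ov H=H/V$, and $\ov a$, $\ov v$, and $[\ov a,\ov t]$ have finite order.

Commutation with $\ov a$ is a definable endomorphism of $\ov T$. Its kernel
contains a positive power of $\ov t$, so it is all of $\ov T$. Also $y$
centralizes $T$. Hence $\ov T$ is central in $\ov H$, and so is $\ov H{}\o$ by
Lemma \ref{Quotient} $(3)$. If $m$ is the index of $\ov H{}\o$, the transfer to
this central subgroup is the map $h\mapsto h^m$, which is thus a homomorphism.
For a sufficiently divisible $k\geq 1$ we obtain
$$(\ov a\,\ov y)^k=\ov y^{\,k}=\ov t^{\,k}.$$

Put $z=(ay)^k$, so that $z\in t^kV$. By Lemma \ref{Abelian} $(3)$, the torus
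$\tau(d(z))$ maps onto $d(\ov t^{\,k})=\ov T$. By Fact \ref{Tori} $(1)$ in the
group $VT$, there is $h\in V$ with $T_0:=\tau(d(z))^h\leq T$. Then
$T=T_0(T\cap V)$, so $T/T_0$ is atoral and $T_0=T$. It follows that $z^h$
centralizes $T$. As $z^h\in t^kV$, we have $z^h=t^kv'$ with $v'\in C_V(T)$, and
$v'$ is atoral because $V$ is.
\qed

The commutator condition says that $a$ does not act as a Weyl element in
$d(a,y)$. For generic conjugates of $x$ this holds because a translate of a
generic element is generic.

\begin{lem}\label{Weyl}
Let $T_1$ be a maximal decent torus of $G$, and $g$ an element generic over $x$
and over parameters defining $T_1$. Then $[x^g,s]$ is atoral for every
$s\in T_1$.
\end{lem}
\proof
Take $a$ generic over $x$. By Fact \ref{Tori}, $T_1=\tau(d(a))^h$ for some
$h\in G$. The conclusion depends only on the type of $g$ over the given
parameters, and $G$ has a unique generic type. So we may assume $g$ generic over
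$a$ and $h$ as well. Then $hg^{-1}$ is independent from $a$ over $x$. Therefore
$b=a^{hg^{-1}}$ is generic over $x$, and so is $xb$.

Apply Lemma \ref{Quotient} to $H=d(x,b)$. By Fact \ref{Tori} $(2)$, both
$\tau(d(b))$ and $\tau(d(xb))$ are maximal decent tori of $H$, so both map onto
$\tau(\ov H{}\o)$. This group is then centralized by $\ov b$ and by
$\ov x\,\ov b$, and hence by $\ov x$. Thus $[x,s]$ lies in the atoral group $V$
for all $s\in\tau(d(b))$. As $\tau(d(b))^g=T_1$, it remains to conjugate by $g$.
\qed

\noindent
{\bf Proof of Theorem \ref{Main}.}
The subgroup $N=[x,G]$ is definable, connected, and normal. Suppose that it is
not atoral. By Fact \ref{Tori} $(1)$, the torus $T_N=\tau(T\cap N)$ is
nontrivial.

Choose $t\in T$ with $d(t)=T$. We claim that there is $s\in T_N$ such that
$t'=ts$ satisfies
$$d(t')=T\quad\mbox{and}\quad Y(t)\cap Y(t')=\emptyset.$$
For each subgroup $M$ in the family of Lemma \ref{Monogenic}, the set of
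$s\in T_N$ with $ts\in M$ does not contain $1$. So it is empty or a coset of a
proper definable subgroup of $T_N$. Next, let $U$ be the largest definable
connected atoral subgroup of $T$. Each atoral element of $T$ lies in one of the
atoral groups $U_n=\{u\in T~|~u^n\in U\}$, and none of these contains $T_N$. So
for given $n$ and $w\in N(T)$, the set of $s\in T_N$ with $(ts)^{-1}t^w\in U_n$
is again empty or a coset of a proper definable subgroup. There are at most
$2^{\aleph_0}$ elements $t^w$, since a definable automorphism of $T$ is
determined by its action on the torsion. As $T_N$ is connected, saturation
provides an $s$ outside all these cosets. The claim follows from Lemma
\ref{Unique} $(2)$.

Work over a small elementary submodel containing $x$, $t$, and $t'$. Take
independent generic elements $g_1,g_2,\dots$, and put
$$a_k=x^{g_k}\cdots x^{g_1},$$
with $a_0=1$. Then $a_kt\in Y(t)$ for every $k$. Indeed, suppose this known for
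$k$. The maximal decent torus $\tau(d(a_kt))$ is definable over $a_kt$, and
$g_{k+1}$ is generic over that element. Lemmas \ref{Weyl} and \ref{Translate}
therefore give $a_{k+1}t\in Y(t)$. Likewise $a_kt'\in Y(t')$ for every $k$.

We finish with the usual stabilizer argument. Let $p_k$ be the type of $a_k$,
identified with its global nonforking extension. The ranks of the $p_k$ are
nondecreasing and bounded, so we may choose $k\geq 1$ such that $p_k$ and
$p_{k+1}$ have the same rank. Then $x^gp_k=p_{k+1}$ for every generic $g$. The
left stabilizer $L$ of $p_k$ thus contains $(x^g)^{-1}x^{g'}$ for independent
generics $g$ and $g'$. It is definable, and it is normal because $p_k$ is
invariant under conjugation. The centralizer of $x$ modulo $L$ contains the
generic element $g'g^{-1}$, so it is $G$, and $N\leq L$.

Since $a_k\in x^kN$, it follows that $p_k$ is the generic type of this coset. As
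$t'\in tN$, the elements $a_kt$ and $a_kt'$ both realize the unique generic type
of $x^ktN$. They are therefore conjugate under an automorphism fixing $t$ and
$t'$. Hence $a_kt\in Y(t)\cap Y(t')$, contrary to the choice of $t'$.
\qed

\noindent
{\bf Proof of Theorem \ref{Radical}.}
One inclusion is clear. For the other we may assume $\sigma(G)=1$. The minimal
nontrivial definable normal subgroups of $G$ are then infinite and simple. If
one of them has an involution, its Sylow $2$-subgroups are infinite \cite{BBC}.
In that case either it contains $\mathbb{Z}(2^\infty)$, or it is an algebraic
group over an algebraically closed field of characteristic $2$ \cite{ABC} and
contains $\mathbb{Z}(3^\infty)$. So our hypothesis implies that no nontrivial
definable normal subgroup of $G$ is atoral.

Suppose that $x\neq 1$ and that $\<x,y\>$ is solvable for every $y$. Replacing
$x$ by a suitable element of $d(x)$, we may assume it atoral. As $Z(G)=1$, the
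subgroup $[x,G]$ is nontrivial, and so contains a Pr\"ufer group. By Lemmas
\ref{Bounded} and \ref{Abelian} $(1)$, all these properties persist in a
saturated elementary extension. There they contradict Theorem \ref{Main}.
\qed

\section{Pairs and generation}

For Theorem \ref{Generation}, it remains to treat atoral groups. We need two
more results. Following \cite{Burdges}, a definable connected abelian group $A$
is {\em indecomposable} if it has a unique maximal proper definable connected
subgroup $J(A)$. Call a definable indecomposable subgroup $A$ of $H$ {\em heavy}
in $H$ if $A/J(A)$ is torsion-free and its rank is as large as possible subject
to these conditions. Heavy subgroups exist as soon as $H$ has a nontrivial
torsion-free definable abelian subgroup.

\begin{fait}\label{Heavy}{\bf \cite{Burdges}}
The heavy subgroups of a connected solvable group of finite Morley rank lie in
its Fitting subgroup.
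\end{fait}

\begin{fait}\label{Bad}{\bf \cite[Theorem 13.3]{BN}}
Let $S$ be an infinite simple group of finite Morley rank whose proper definable
connected subgroups are nilpotent. Then the maximal such subgroups are
self-normalizing, intersect pairwise trivially, and cover $S$.
\end{fait}

The next lemma is a version of the uniqueness theorems familiar in the study of
minimal simple groups; compare \cite{DJ}. We include a proof, modeled on the
argument of Alperin and Lyons \cite{AL} for the Baer--Suzuki theorem.

\begin{lem}\label{Uniqueness}
Let $A$ be a heavy subgroup of a minimal simple group $S$, and $\cal P$ the set
of subgroups of $S$ which are maximal among the nilpotent subgroups generated by
conjugates of $A$. Then each conjugate of $A$ lies in exactly one member of
$\cal P$. Two conjugates of $A$ contained in a common proper definable subgroup
lie in the same member.
\end{lem}
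\proof
Subgroups generated by conjugates of $A$ are definable and connected, so each
nilpotent one lies in a member of $\cal P$. By Fact \ref{Heavy}, the conjugates
of $A$ contained in a proper definable subgroup generate a nilpotent group. It
therefore suffices to prove uniqueness.

Suppose it fails. Choose $P\neq Q$ in $\cal P$ such that the subgroup $D$
generated by the conjugates of $A$ in $P\cap Q$ is nontrivial and of maximal
rank. Then $D<P$, and there is a subnormal series $D=D_0\trianglelefteq
D_1\trianglelefteq\cdots\trianglelefteq D_n=P$. Let $i$ be least such that
$D_{i+1}$ contains a conjugate of $A$ not contained in $D$. The conjugates of
$A$ in $D_i$ generate $D$, so $D_{i+1}$ normalizes $D$. Thus $N_P(D)$ contains a
conjugate of $A$ not contained in $D$, and the same holds for $N_Q(D)$.

As $N(D)$ is proper, the conjugates of $A$ in it lie in a single $R\in\cal P$.
By the maximality of $D$ we get $R=P$ and $R=Q$, a contradiction.
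\qed

\noindent
{\bf Proof of Theorem \ref{Generation}.}
Suppose that $d(x,y)$ is proper for every $y$. Replacing $x$ by a nontrivial
element of $d(x)$, we may assume it atoral. Then $S=[x,S]$ is atoral by Theorem
\ref{Main}.

Assume first that $S$ has an element of infinite order. By Lemma \ref{Abelian}
$(1)$ it has a nontrivial torsion-free definable abelian subgroup, and hence a
heavy subgroup $A$. If $y\in A\setminus J(A)$, no positive power of $y$ lies in
$J(A)$, so $d(y)=A$. Let $P\in\cal P$ contain $A$. For every $g\in S$, the
groups $A^g$ and $A^{gx}$ lie in the proper subgroup $d(x,y^g)$. Lemma
\ref{Uniqueness} gives $P^{gx}=P^g$. So $x$ lies in every conjugate of the
proper subgroup $N(P)$, which is impossible in a simple group.

Thus $S$ is periodic, and of bounded exponent by saturation. Its proper
definable connected subgroups are nilpotent by Fact \ref{Basic} $(5)$, so Fact
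\ref{Bad} applies. Let $\cal B$ be the set of the maximal ones. We show that
every proper definable subgroup $H$ lies in a member of $\cal B$.

If $H$ is infinite, then $H\o$ lies in a unique $B\in\cal B$, and
$H\leq N(B)=B$. Suppose that $H$ is finite and lies in no member of $\cal B$.
The nontrivial groups $E=H\cap B$ are then proper and self-normalizing in $H$,
and partition its nontrivial elements. The $H$-conjugates of one such $E$
contain $|H|-|H:E|$ nontrivial elements. This number is less than $|H|-1$, so
there are at least two classes of such subgroups. It is also at least $|H|/2$,
so there is at most one, a contradiction.

Now take $y$ outside the unique member of $\cal B$ containing $x$. Then $d(x,y)$
lies in no member of $\cal B$, and so is not proper. This final contradiction
proves the theorem.
\qed

\noindent
{\bf Proof of Theorem \ref{Thompson}.}
By Lemma \ref{Bounded} we may assume $G$ saturated. The hypothesis passes to
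sections, so the finite group $G/G\o$ is solvable \cite{Thompson,Flavell}.
Suppose that $G\o$ is not, and let $L$ be a minimal nonsolvable definable
connected subgroup. If $K$ is a proper definable normal subgroup of $L$, then
$K\o$ is solvable and $K/K\o$ is central in $L/K\o$, so $K\leq\sigma(L)$. Hence
$L/\sigma(L)$ is a minimal simple group. By Theorem \ref{Generation} it is the
definable hull of two elements. These generate a solvable group, whose definable
hull is solvable, and this is absurd.
\qed

\section{Conjugates and the radical}

We turn to Theorem \ref{Twenty}. An element $u$ is a {\em bounded left Engel
element} if, for some $n$, the commutator $[g,u,\dots,u]$ with $n$ occurrences
of $u$ is trivial for every $g$. The {\em height} $\ell(H)$ of a solvable group
$H$ is the least length of a normal series of $H$ with nilpotent factors.

\begin{fait}\label{Engel}{\bf \cite{Wagner}}
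In a group with the descending chain condition on centralizers, the bounded left
Engel elements form the Fitting subgroup.
\end{fait}

\begin{fait}\label{Five}{\bf \cite{FGG}}
Let $H$ be a finite solvable group generated by the conjugates of an element $a$
of prime order. Then some subgroup generated by at most five conjugates of $a$
has the same height as $H$.
\end{fait}

The link between these two facts is the following elementary observation.

\begin{lem}\label{Height}
A finitely generated solvable abelian-by-finite group $\Gamma$ has a finite
quotient of height $\ell(\Gamma)$.
\end{lem}
\proof
We may assume $\Gamma$ infinite. Let $\Lambda$ be a free abelian normal subgroup
of finite index, $p$ a prime not dividing that index, and $M/\Lambda^p$ the
Fitting subgroup of $\Gamma/\Lambda^p$. Then $\Lambda\leq M$, and the $p'$-group
$M/\Lambda$ acts trivially on $\Lambda/\Lambda^p$. It therefore acts trivially
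on $\Lambda$, and $M$ is nilpotent. Hence
$\ell(\Gamma)\leq\ell(\Gamma/M)+1=\ell(\Gamma/\Lambda^p)$, and the reverse
inequality is clear.
\qed

\noindent
{\bf Proof of Theorem \ref{Twenty}.}
Only one direction needs proof. We may assume $\sigma(G)=1$. This says that no
nontrivial element commutes with all its conjugates, which is a first-order
property. By Lemma \ref{Bounded} we may thus also assume $G$ saturated. We then
have:
\begin{itemize}
\item[$(*)$] If $\<u,u^g\>$ is nilpotent for every $g\in G$, then $u=1$.
\end{itemize}
Indeed, the nilpotence classes are bounded by saturation. As
$[g,u]\in\<u,u^g\>$, the element $u$ is a bounded left Engel element, and Fact
\ref{Engel} applies.

Suppose that any twenty conjugates of some $x\neq 1$ generate a solvable group.
Let $H$ be the definable hull of at most ten conjugates of $x$. For every $g$,
the group $K=d(H,H^g)$ is solvable, so $(K\o)'$ is nilpotent. It contains
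$(H\o)'$ and its conjugate by $g$. By $(*)$, $H\o$ is abelian.

If $d(x)$ is torsion-free, then it is connected, and so is $d(x,x^g)$ for every
$g$. These groups are then abelian, contrary to $(*)$. Hence $d(x)$ contains an
element of prime order. It inherits the hypothesis on $x$, so we may assume that
$x$ has prime order.

Let $n\geq 1$ be the largest height of a subgroup generated by at most five
conjugates of $x$; it exists by Lemma \ref{Bounded}. We claim that a subgroup
$\Gamma$ generated by at most ten conjugates also has height at most $n$. We
have seen that $\Gamma$ is abelian-by-finite, so by Lemma \ref{Height} it has a
finite quotient $\ov\Gamma$ of the same height. Choose a minimal subgroup $M$ of
$\ov\Gamma$ which has height $\ell(\Gamma)$ and is generated by images of
elements of $x^G\cap\Gamma$. The height of a product of normal subgroups is the
maximum of their heights. So, by minimality, $M=\<a^M\>$ for one such image $a$.
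By Fact \ref{Five}, five conjugates of $a$ generate a group of height
$\ell(\Gamma)$. Lifting them to elements of $x^G\cap\Gamma$ gives
$\ell(\Gamma)\leq n$.

Now let $\Delta$ be generated by at most five conjugates of $x$, with
$\ell(\Delta)=n$, and put $A=d(\Delta)$. The definable normal subgroups $R$ of
$A$ with $\ell(A/R)<n$ are closed under finite intersections, so there is a
smallest one, $R_0$. It is nontrivial. For any $g$, the group
$\<\Delta,\Delta^g\>$ has height at most $n$ by the claim. Taking definable
hulls along a normal series, we find a definable nilpotent normal subgroup $F$
of $K=d(\Delta,\Delta^g)$ with $\ell(K/F)<n$. Then $A/(A\cap F)$ and
$A^g/(A^g\cap F)$ have height less than $n$, so $F$ contains both $R_0$ and
$R_0^{\,g}$. Any nontrivial element of $R_0$ now contradicts $(*)$.
\qed

\end{document}
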